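\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity of hard particle systems]{Ergodicity of Brownian hard balls and of star-shaped hard particles at every activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many hard particles in $\Rd$, $d\ge2$, which move by mutually reflecting Brownian motions or by arbitrarily short jumps. The particles may rotate, and they may have any shape that is star-shaped with respect to a ball. We prove that both dynamics are ergodic in every extremal Gibbs state, at every activity. The proof rests on a geometric result: almost surely, any rearrangement of finitely many particles can be performed by a continuous collision-free motion, in a region whose radius is polynomial in the activity. We also deduce that, for all these shapes, the configuration space of a large finite system has a component of almost full volume at each density below close packing.
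\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $(W_i)_{i\in\mathbb N}$ be independent Brownian motions in $\Rd$. Our starting point is the infinite system
\begin{align}
 & \mathrm{d}X_i=\mathrm{d}W_i+\sum_{j\ne i}(X_i-X_j)\dd L_{ij}, \label{sde1}\\
 & |X_i-X_j|\ge1 \quad\text{for } i\neq j, \label{sde2}\\
 & \mathbf 1_{\{|X_i-X_j|>1\}}\dd L_{ij}=0, \label{sde3}
\end{align}
where the $L_{ij}=L_{ji}$ are continuous and nondecreasing. It describes hard balls of unit diameter that diffuse and reflect off one another, and it is the basic model of a colloidal suspension. Saisho and Tanaka \cite{ST} constructed the finite system. Tanemura \cite{T96} constructed the infinite one and showed that the hard-core Gibbs measures are reversible for it.

Ergodicity is the first question about the long-time behavior of \eqref{sde1}--\eqref{sde3}. It can hold only in an extremal Gibbs state, and one expects that extremality is also sufficient. For soft potentials, results of this kind go back to Albeverio, Kondratiev and R\"ockner \cite{AKR}. A hard core creates a geometric obstacle. Once the balls outside a box are frozen, the admissible positions of those inside it form a set that is in general disconnected, and the dynamics cannot pass between its components. Jammed configurations exist even at very low density \cite{Bo,Ka}. At high density one expects a typical ball to be caged by its neighbors.

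For hard balls, ergodicity was studied by Tanemura, for jump dynamics in \cite{T89} and for \eqref{sde1}--\eqref{sde3} in \cite{T97}. As far as we know, the published results require the activity to be small. Osada \cite{Os} proved that the self-diffusion matrix is positive at every activity. In finite volume, Diaconis, Lebeau and Michel \cite{DLM} proved connectedness of the configuration space in a regime of vanishing density. On the lattice, Toninelli, Biroli and Fisher \cite{TBF} showed that the Kob--Andersen model of caged motion is ergodic at every density below one.

We prove that \eqref{sde1}--\eqref{sde3} is ergodic in every extremal Gibbs state, for every activity and every $d\ge2$ (Theorem~\ref{th:erg}). The state need not be unique or translation invariant, so crystalline phases are covered whenever they exist. The same holds for jump dynamics with arbitrarily short jumps.

The result is not confined to balls. It applies to all convex particles, with or without rotations, and to nonconvex ones such as crosses. Here there is a further difficulty. From a finite family of balls one can always pull out a member without disturbing the others \cite{Da}, but convex bodies can interlock \cite{SS}. Hence one cannot expect to dismantle a dense region one particle at a time.

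We use a collective motion instead. It is classical that star-shaped bodies can be separated by dilating their centers uniformly (see \cite{Da}). A uniform dilation moves infinitely many particles, so we replace it by one whose rate decays like a power of the distance from the origin and vanishes beyond a radius $R$. For a suitable power, the shear so created is paid for by the dilation itself, up to a relative error $\sigma$. Meanwhile a neighborhood of the origin expands by a factor of order $\sigma R^a$, with $a>0$. It therefore suffices to have gaps that are polynomially small in $R$, and these can be produced by dilating the clusters of nearly touching particles. In the expanded region the particles move freely. This gives Theorem~\ref{th:move}, and it also yields a finite-volume statement for interlocking shapes (Theorem~\ref{th:fin}).

Section~\ref{sec:not} introduces configurations, Gibbs measures and Dirichlet forms, and Section~\ref{sec:main} contains the statements. The three theorems are proved in Sections~\ref{sec:move}, \ref{sec:erg} and~\ref{sec:fin}. The Appendix comments on the hypotheses and on related models.

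\section{Notations and Preliminaries}\label{sec:not}

\subsection{Particles and configurations}
We write $B_r$ for the open ball of radius $r$ about the origin. Let $K\subset\overline B_{1/2}$ be a compact set with nonempty interior, and let $G$ be a closed connected subgroup of $SO(d)$, possibly trivial. A \emph{particle} is a point $p=(x_p,O_p)$ of $E:=\Rd\times G$. Its \emph{center} is $x_p$ and its \emph{body} is $x_p+O_pK$. We equip $E$ with the product Riemannian metric and with the product $m$ of Lebesgue measure and normalized Haar measure. Two particles whose centers are more than $1$ apart have disjoint bodies, whatever their orientations.

A \emph{configuration} is a set $\omega\subset E$ of particles with pairwise disjoint bodies. The space $\Gamma$ of configurations carries the $\sigma$-field generated by the counting variables. For $\Lambda\subset\Rd$, we denote by $\omega_\Lambda$ the set of particles of $\omega$ with center in $\Lambda$. If $\Lambda$ is bounded, then $\#\omega_\Lambda$ is bounded uniformly in $\omega$.

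Let $D_n(\omega)\subset E^n$ be the open set of those $\bp=(p_1,\dots,p_n)$ whose bodies are disjoint from each other and from the bodies of $\omega$. We use the same symbol $\bp$ for the set $\{p_1,\dots,p_n\}$. For a function $f$ on $\Gamma$ we put
\[
 f^\omega(p):=f(\omega\cup\{p\}),\qquad p\in D_1(\omega).
\]

\subsection{Gibbs measures}
A probability $\mu$ on $\Gamma$ is a \emph{Gibbs measure} with activity $z>0$ if the following holds for every bounded Borel set $\Lambda$. Given $\omega_{\Lambda^c}$, the law of $\omega_\Lambda$ is that of a Poisson process of intensity $zm$ on $\Lambda\times G$, conditioned on $\omega\in\Gamma$. In particular,
\begin{equation}\label{empty}
 \mu(\omega_\Lambda=\emptyset\mid\omega_{\Lambda^c})\ge e^{-z|\Lambda|}.
\end{equation}
We use two standard facts (see \cite{Ge,NZ,Pr}). First, a Gibbs measure is extremal if and only if it is trivial on the tail $\sigma$-field $\bigcap_n\sigma(\omega_{B_n^c})$. Second, for measurable $H\ge0$ the Georgii--Nguyen--Zessin formula holds:
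\begin{equation}\label{gnz}
 \int\sum_{\bp}H(\bp,\omega\setminus\bp)\dd\mu(\omega)
 =z^n\iint_{D_n(\omega)}H(\bp,\omega)\dd m^n(\bp)\dd\mu(\omega).
\end{equation}
The sum runs over ordered $n$-tuples of distinct particles of $\omega$. For a $\mu$-null set $\mathcal N$, this formula has two consequences:
\begin{align}
 &\omega\cup\bp\notin\mathcal N\quad\text{for $\mu$-a.e.~$\omega$ and a.e.~}\bp\in D_n(\omega),\label{add}\\
 &\omega\setminus\eta\notin\mathcal N\quad\text{for $\mu$-a.e.~$\omega$ and all finite }\eta\subset\omega.\label{del}
\end{align}

\subsection{The Dirichlet forms}
A \emph{cylinder function} is a smooth function of finitely many sums $\sum_{p\in\omega}\psi(p)$, with $\psi\in C_c^\infty(E)$. For a Gibbs measure $\mu$, a cylinder function $f$ and $h>0$, set
\begin{align}
 \cE(f)&:=\frac z2\iint_{D_1(\omega)}|\nabla f^\omega|^2\dd m\dd\mu(\omega),\label{form1}\\
 \cE_h(f)&:=\frac z2\iint_{D_1(\omega)^2}\mathbf 1_{\{\operatorname{dist}(p,q)<h\}}
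 |f^\omega(p)-f^\omega(q)|^2\dd m^2(p,q)\dd\mu(\omega).\label{form2}
\end{align}
By \eqref{gnz}, $\cE(f)=\frac12\int\sum_{p\in\omega}|\nabla_pf|^2\dd\mu$. When $K=\overline B_{1/2}$ and $G$ is trivial, the closure of $\cE$ is the Dirichlet form of \eqref{sde1}--\eqref{sde3} (see \cite{T97}). The form $\cE_h$ describes particles that attempt jumps of length less than $h$, a jump being suppressed if it ends in an overlap.

\begin{lemma}\label{lem:form}
Both forms are closable in $L^2(\mu)$. If $f$ belongs to the domain of either closure and has zero energy, then
\begin{equation}\label{Z}
 \text{for $\mu$-a.e.~$\omega$, $f^\omega$ is a.e.~constant on each component of $D_1(\omega)$.}
\end{equation}
\end{lemma}

\begin{proof}
For bounded $\Lambda$, formula \eqref{gnz} gives
\[
 z\iint_{D_1(\omega)\cap(\Lambda\times G)}|f^\omega|^2\dd m\dd\mu
 =\int\#\omega_\Lambda\,f^2\dd\mu\le C_\Lambda\|f\|_{L^2(\mu)}^2 .
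\]
Let cylinder functions $f_j$ converge to $f$ in $L^2(\mu)$. Along a subsequence, $f_j^\omega\to f^\omega$ in $L^2_{\rm loc}(D_1(\omega))$ for a.e.~$\omega$. If $(f_j)$ is also Cauchy for $\cE$, then $\nabla f_j^\omega$ converges in $L^2(\mu\otimes m)$, and the limit must be the distributional gradient of $f^\omega$. Thus $\cE$ is closable and \eqref{form1} holds on the domain of its closure. The same argument applies to the differences in \eqref{form2}. In both cases, zero energy forces $f^\omega$ to be a.e.~constant near each point of $D_1(\omega)$.
\end{proof}

\subsection{The gauge of a star-shaped set}
A set $M$ is \emph{star-shaped with respect to a ball} if it contains every segment that joins a point of $M$ to a point of that ball.

\begin{lemma}\label{lem:gauge}
Let $M\subset\overline B_1$ be nonempty, compact and star-shaped with respect to $\overline B_a$. Put $\gamma_M(v):=\min\{s\ge0: v\in sM\}$. Then $\gamma_M$ is positively homogeneous, $M=\{\gamma_M\le1\}$, and
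\begin{equation}\label{gauge}
 |v|\le\gamma_M(v)\le |v|/a,\qquad |\gamma_M(v+w)-\gamma_M(v)|\le|w|/a .
\end{equation}
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. If $v\in sM$ and $w\in t\overline B_a$ with $s+t>0$, then $(v+w)/(s+t)$ lies on a segment from $M$ to $\overline B_a$. Hence $\gamma_M(v+w)\le\gamma_M(v)+|w|/a$. Exchanging $v$ and $v+w$ gives the opposite bound.
\end{proof}

\section{Assumptions and statement of main results}\label{sec:main}

Throughout, $d\ge2$, and for some $a\in(0,1]$ we assume that
\begin{equation}\label{star}
 K\subset\overline B_{1/2}\ \text{ is compact and star-shaped with respect to }\overline B_{a/2}.
\end{equation}
Every convex body satisfies \eqref{star} after a translation and a change of scale. For balls, $a=1$.

\begin{defi}
A \emph{motion} is a continuous displacement of finitely many particles of a configuration, during which all bodies remain pairwise disjoint. It is a motion \emph{in $U\subset\Rd$} if the centers of the displaced particles stay in $U$.

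We call $\omega'\in\Gamma$ a \emph{rearrangement of $\omega$ in $B_r$} if $\omega'_{B_r^c}=\omega_{B_r^c}$ and a bijection from $\omega_{B_r}$ to $\omega'_{B_r}$ is given. A motion \emph{realizes} the rearrangement if it takes each particle of $\omega_{B_r}$ to its image and returns every other particle to its initial state.
\end{defi}

\begin{theorem}[local rearrangements]\label{th:move}
Assume \eqref{star}. There is a constant $C=C(d,a)$ with the following property. Let $\mu$ be a Gibbs measure with activity $z>0$, let $r\ge1$, let $k$ be a positive integer, and set
\[
 R:=\big(C(1+z)\,r^{d+1}k^2\big)^{1/a}.
\]
Then, for $\omega$ outside a set of probability at most $CzR^de^{-k}$, every rearrangement of $\omega$ in $B_r$ is realized by a motion in $B_{2R}$. In particular, for $\mu$-a.e.~$\omega$, every rearrangement in any ball is realized by a motion.
\end{theorem}

Our main result concerns the semigroup $(P_t)$ on $L^2(\mu)$ associated with the closure of $\cE$, or with the closure of $\cE_h$ for some $h>0$.

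\begin{theorem}[ergodicity]\label{th:erg}
Assume \eqref{star}, and let $\mu$ be a Gibbs measure with arbitrary activity $z>0$. Then every $f\in L^2(\mu)$ that is invariant under $(P_t)$ agrees a.e.~with a tail-measurable function. If $\mu$ is extremal, then
\[
 P_tf\to\int f\dd\mu\quad\text{in $L^2(\mu)$ as $t\to\infty$, for every }f\in L^2(\mu).
\]
In particular, \eqref{sde1}--\eqref{sde3} is ergodic in every extremal Gibbs state.
\end{theorem}

For finite systems, let $\cX_{N,L}$ be the set of labeled configurations of $N$ particles in the torus $\Rd/L\mathbb Z^d$, with the uniform probability. Let $n(\ell)$ be the largest size of a configuration with all centers in an open cube of side $\ell$. The close-packing density is $\rho_*:=\limsup_{\ell\to\infty}n(\ell)/\ell^d$.

\begin{theorem}[finite systems]\label{th:fin}
Assume \eqref{star}, and let $N=N(L)$ satisfy $\limsup_{L\to\infty}N/L^d<\rho_*$. Then $\cX_{N,L}$ has a connected component whose probability tends to $1$ as $L\to\infty$.
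\end{theorem}

\section{Local rearrangements}\label{sec:move}

By \eqref{star}, the set $O_pK-O_qK$ satisfies the hypotheses of Lemma~\ref{lem:gauge}. Indeed, a point $b\in\overline B_a$ can be written as $b/2-(-b/2)$, and one interpolates in the two summands separately. We define
\[
 \varrho(p,q):=\gamma_{O_pK-O_qK}(x_q-x_p).
\]
This function is symmetric, and the bodies of $p$ and $q$ are disjoint exactly when $\varrho(p,q)>1$. By \eqref{gauge}, the centers in a configuration are more than $a$ apart.

We say that $\omega$ is \emph{$\sigma$-spaced in $U$} if $\varrho(p,q)>1+\sigma$ for all distinct $p\in\omega_U$ and $q\in\omega$. For $t\in(0,1]$, we join two particles of $\omega$ when $\varrho\le1+t$. The components of this graph are the \emph{$t$-clusters} of $\omega$. Joined particles have centers at distance at most $2$. By homogeneity of the gauge, there is $c_d\ge1$ such that
\begin{equation}\label{shell}
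 m\{q:1<\varrho(p,q)\le1+t\}\le\big((1+t)^d-1\big)|B_1|\le c_d\,t .
\end{equation}

\subsection{Loosening the clusters}

\begin{lemma}\label{lem:loose}
Select finitely many $t$-clusters of $\omega$, each with at most $k$ particles, and put $\sigma:=at/(8k)$. Dilate the centers of each selected cluster about their barycenter by the factor $1+s$, with $s$ going from $0$ to $\sigma$ and the orientations fixed. This is a motion, and no center moves by more than $1/4$. At its end, $\varrho>1+\sigma$ for every pair that contains a particle of a selected cluster.
\end{lemma}

\begin{proof}
Within a selected cluster, $\varrho$ is multiplied by $1+s$. The centers of such a cluster form a set of diameter at most $2k$, so each of them moves by at most $2k\sigma=at/4$. For particles in different clusters, \eqref{gauge} then gives $\varrho>1+t-t/2\ge1+\sigma$ at all times.
\end{proof}

\subsection{A localized dilation}
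The next proposition is the core of the argument.

\begin{propo}\label{prop:dil}
Let $\sigma\in(0,1]$, $r\ge1$ and
\begin{equation}\label{size}
 \Big(\frac R{2r}\Big)^a\ge\frac{24}{a\sigma}.
\end{equation}
Let $\omega'$ be a rearrangement of $\omega$ in $B_r$, and suppose that both are $\sigma$-spaced in $B_R$. Then the rearrangement is realized by a motion in $B_R$.
\end{propo}

\begin{proof}
\emph{Step 1: expansion.} For $0\le s\le\sigma/2$, define
\[
 g(x):=\Big(\Big(\frac{R}{\max\{|x|,2r\}}\Big)^{a}-1\Big)_+,
 \qquad \Phi_s(x):=(1+sg(x))\,x .
\]
Given $x,y\in\Rd$, write $v=y-x$, $x_\theta=x+\theta v$ and $\bar g=\int_0^1g(x_\theta)\dd\theta$. The function $\theta\mapsto g(x_\theta)$ is Lipschitz, and for a.e.~$\theta$
\[
 |x_\theta|\,\Big|\frac{\mathrm d}{\mathrm d\theta}g(x_\theta)\Big|\le a\,\big(1+g(x_\theta)\big)|v| .
\]
Integrating the derivative of $\Phi_s(x_\theta)$, we obtain
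\[
 \Phi_s(y)-\Phi_s(x)=(1+s\bar g)\,v+w,\qquad |w|\le sa(1+\bar g)|v| .
\]
For every $M$ as in Lemma~\ref{lem:gauge}, it follows from \eqref{gauge} that
\begin{equation}\label{key}
 \gamma_M\big(\Phi_s(y)-\Phi_s(x)\big)\ge(1+s\bar g)\gamma_M(v)-s(1+\bar g)|v|\ge(1-s)\gamma_M(v).
\end{equation}

Now apply $\Phi_s$ to all centers of $\omega$, keeping the orientations fixed. Particles outside $B_R$ do not move. For a pair with a center in $B_R$, inequality \eqref{key} gives
\[
 \varrho>(1-\sigma/2)(1+\sigma)\ge1 .
\]
Since $a\le1$, the quantity $|\Phi_s(x)|$ is an increasing function of $|x|$, so $\Phi_s(B_R)=B_R$. We have therefore obtained a motion in $B_R$. The same holds for $\omega'$, and it remains to connect the two expanded configurations.

\emph{Step 2: rearrangement.} On $B_{2r}$, the map $\Phi_{\sigma/2}$ is the dilation by a constant factor $A$. By \eqref{size},
\[
 A\ge\frac\sigma2\Big(\frac R{2r}\Big)^a\ge\frac{12}a .
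\]
Let $X$ and $Y$ be the images of the centers of $\omega_{B_r}$ and $\omega'_{B_r}$. Let $Z$ be the image of the centers of the common particles in $B_{2r}\setminus B_r$. Each of the sets $X\cup Z$ and $Y\cup Z$ is $12$-separated. Moreover $X,Y\subset B_{Ar}$, and all remaining centers lie outside $B_{2Ar}$.

Each $x\in X$ is at distance less than $3$ from at most one $y\in Y$. If there is such a $y$, move $x$ along a segment of length at most $3$ until its distance from $y$ equals $3$. This is a motion, and it replaces $X$ by a set $X'$ such that $X'\cup Y\cup Z$ is $3$-separated.

Next, move the particles at $X'$ to their assigned places in $Y$, one at a time. Each follows a straight segment, except that it goes around the ball of radius $5/4$ about any other point of $X'\cup Y\cup Z$ along its boundary. These balls are disjoint, and their boundaries are connected because $d\ge2$. The path stays in $B_{Ar+6}$, and $Ar\ge12$. Thus the moving center stays in $B_{2Ar}\subset B_R$ and is always more than $1$ away from every other center. On arrival, we rotate the particle to its prescribed orientation along a path in $G$.

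This yields the expanded version of $\omega'$. Reversing Step 1 for $\omega'$ completes the motion.
\end{proof}

\subsection{Proof of Theorem \ref{th:move}}
Put $t:=1/(4ec_d(1+z))$. If a $t$-cluster has a center in $B_{R+1}$ and more than $k$ particles, then it contains a tree with $k$ edges rooted in $B_{R+1}$. There are at most $4^k$ rooted trees with $k$ edges, up to isomorphism. By \eqref{gnz} and \eqref{shell}, such a cluster exists with probability at most
\[
 z|B_{R+1}|\,(4zc_dt)^k\le CzR^de^{-k}.
\]
Suppose that $\omega$ has no such cluster, and let $\omega'$ be a rearrangement of $\omega$ in $B_r$. We take $C$ so large that $R\ge r+2k+3$.

Consider a $t$-cluster of $\omega'$ that has a center in $B_{R+1}$. If it has no center in $B_r$, then it is contained in a cluster of $\omega$, and so has at most $k$ particles. Otherwise, delete its particles in $B_r$. Each remaining connected piece is contained in a cluster of $\omega$ and has a center in $B_{r+2}$. Since centers are $a$-separated, in both cases the cluster has at most $k':=C_1r^dk$ particles, where $C_1=C_1(d,a)\ge1$.

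Apply Lemma~\ref{lem:loose} to both $\omega$ and $\omega'$, with $k'$ in place of $k$, selecting all clusters that have a center in $B_{R+1}$. These are motions in $B_{2R}$. The resulting configurations $\tilde\omega$ and $\tilde\omega'$ are $\sigma$-spaced in $B_R$, with $\sigma=at/(8k')$.

The clusters that have no center in $B_{r+2}$ are the same for $\omega$ and $\omega'$, and they have been moved in the same way. All other particles end in $B_{r'}$, where
\[
 r':=r+2k+3\le6rk .
\]
Hence $\tilde\omega'$ is a rearrangement of $\tilde\omega$ in $B_{r'}$, with the induced bijection. Condition \eqref{size} for $r'$ holds as soon as
\[
 R^a\ge12rk\cdot\frac{192\,C_1r^dk}{a^2t},
\]
which is the case if $C$ is large. Proposition~\ref{prop:dil} now connects $\tilde\omega$ to $\tilde\omega'$, and this proves the first assertion. The second follows by letting $k\to\infty$ for each integer $r$. \qed

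\section{Ergodicity}\label{sec:erg}

In this section $f$ is a bounded measurable function that satisfies \eqref{Z}. We first show that $f$ does not change when one particle is moved to an arbitrary admissible place. We then show that it does not change when a particle is added.

\subsection{Displacement of a particle}

\begin{lemma}\label{lem:many}
For every $n$ and $\mu$-a.e.~$\xi$, the function $\bp\mapsto f(\xi\cup\bp)$ is a.e.~constant on each component of $D_n(\xi)$.
\end{lemma}

\begin{proof}
By \eqref{add}, for a.e.~$\xi$ the property in \eqref{Z} holds at $\omega=\xi\cup\{p_2,\dots,p_n\}$ for a.e.~$(p_2,\dots,p_n)\in D_{n-1}(\xi)$. Let $U_1\times\dots\times U_n\subset D_n(\xi)$ be a product of connected open sets. On this product the function is a.e.~independent of $p_1$. By symmetry it is a.e.~independent of each variable, so it is a.e.~constant there. Such products cover $D_n(\xi)$, and the claim follows.
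\end{proof}

\begin{lemma}\label{lem:one}
For $\mu$-a.e.~$\omega$, the function $f^\omega$ is a.e.~constant on all of $D_1(\omega)$.
\end{lemma}

\begin{proof}
Let $\mathcal R_n$ be the set of $(\xi,\bp,p,q)\in\Gamma\times E^n\times E^2$ such that $(\bp,p)$ and $(\bp,q)$ lie in the same component of $D_{n+1}(\xi)$. This set is measurable. Indeed, fix a countable base of $E^{n+1}$ made of connected, relatively compact open sets. The condition then says that the two points are linked by a finite chain of overlapping base sets whose closures lie in $D_{n+1}(\xi)$. Put
\[
 H(\bp,\xi):=\int_{E^2}\mathbf 1_{\mathcal R_n}(\xi,\bp,p,q)\,
 \big|f^{\xi\cup\bp}(p)-f^{\xi\cup\bp}(q)\big|\dd m^2(p,q).
\]
By Lemma~\ref{lem:many}, the right-hand side of \eqref{gnz} vanishes for this $H$, and so the left-hand side does too. Thus, for a.e.~$\omega$ and a.e.~$(p,q)$, we have $f^\omega(p)=f^\omega(q)$ provided that
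\begin{equation}\label{conn}
 (\omega\setminus\bp,\bp,p,q)\in\mathcal R_n\quad\text{for some $n\ge0$ and some $n$-tuple $\bp$ from $\omega$.}
\end{equation}

By \eqref{add}, for a.e.~$\omega$ and a.e.~$p\in D_1(\omega)$ the last assertion of Theorem~\ref{th:move} applies to $\omega\cup\{p\}$. For any $q\in D_1(\omega)$, it provides a motion that takes $p$ to $q$ and restores $\omega$. Let $\bp$ list the particles of $\omega$ that are displaced along the way. The motion is then a path from $(\bp,p)$ to $(\bp,q)$ in $D_{n+1}(\omega\setminus\bp)$, so \eqref{conn} holds.
\end{proof}

\subsection{Insertion of a particle}
The next step is a version of the equivalence between canonical and grand canonical Gibbs states \cite{Ge}. We include a direct proof.

\begin{lemma}\label{lem:ins}
For $\mu$-a.e.~$\omega$, we have $f^\omega=f(\omega)$ a.e.~on $D_1(\omega)$.
\end{lemma}

\begin{proof}
Let $u(\omega)$ be the a.e.~constant value of $|f^\omega-f(\omega)|$, with $u(\omega)=0$ if $D_1(\omega)$ is empty. Given $\varepsilon>0$, choose a bounded function $f_0$ that depends only on the particles in some ball $B$ and satisfies $\|f-f_0\|_{L^1(\mu)}\le\varepsilon$.

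Take $j$ disjoint open balls of radius $2$ outside $B$. Let $\Lambda$ be the union of the concentric unit balls, and let $J(\omega)$ count the large balls that contain no center of $\omega$. If a large ball is empty, a particle can be inserted anywhere in the concentric unit ball, with any orientation. Also $f_0^\omega(p)=f_0(\omega)$ when $x_p\in\Lambda$. By \eqref{gnz}, we get
\begin{align*}
 z|B_1|\int Ju\dd\mu
 &\le z\iint_{D_1(\omega)\cap(\Lambda\times G)}\big(|(f-f_0)^\omega|+|(f-f_0)(\omega)|\big)\dd m\dd\mu\\
 &\le\int\big(\#\omega_\Lambda+z|\Lambda|\big)|f-f_0|\dd\mu\le C(1+z)\,j\varepsilon ,
\end{align*}
with $C=C(d,a)$.

By \eqref{empty}, $J$ stochastically dominates a binomial variable with parameters $j$ and $\kappa:=e^{-z|B_2|}$. Hence $\mu(J<\kappa j/2)\to0$ as $j\to\infty$. Since $u$ is bounded, dividing by $j$ and letting $j\to\infty$ gives
\[
 \tfrac12\kappa z|B_1|\int u\dd\mu\le C(1+z)\varepsilon .
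\]
As $\varepsilon$ is arbitrary, $u=0$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th:erg}}
An invariant function $f$ has zero energy, so it satisfies \eqref{Z} by Lemma~\ref{lem:form}. Replacing $f$ by $\arctan f$ preserves \eqref{Z}, so we may assume that $f$ is bounded.

By Lemma~\ref{lem:ins} and \eqref{gnz}, there is a null set $\mathcal N$ such that $f(\omega)=f(\omega\setminus\{p\})$ for all $\omega\notin\mathcal N$ and all $p\in\omega$. By \eqref{del}, for a.e.~$\omega$ this identity can be iterated any finite number of times. Consequently
\[
 f(\omega)=\limsup_{n\to\infty}f(\omega_{B_n^c})\quad\text{for $\mu$-a.e.~}\omega,
\]
and the right-hand side is tail-measurable.

If $\mu$ is extremal, the invariant functions are therefore exactly the constants. By the spectral theorem, $P_t$ converges strongly to the orthogonal projection onto them. \qed

\section{Finite systems}\label{sec:fin}

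We identify configurations on the torus with $L\mathbb Z^d$-periodic configurations in $\Rd$. A motion in a ball of radius $L/4$ can be performed in all translates of that ball at once. Proposition~\ref{prop:dil} is therefore available on the torus, with $R=L/4$ and an arbitrary center. In this section, ``$\sigma$-spaced'' means $\sigma$-spaced everywhere.

\subsection{Connecting spaced configurations}

\begin{propo}\label{prop:torus}
Let $\sigma:=L^{-a/10}$. If $L$ is large, then for every $N$ all $\sigma$-spaced elements of $\cX_{N,L}$ lie in a single component.
\end{propo}

\begin{proof}
For large $L$, condition \eqref{size} holds with $R=L/4$, $r=\sqrt L$ and $\sigma/2$ in place of $\sigma$. Hence any rearrangement in a ball of radius $\sqrt L$ between two $(\sigma/2)$-spaced configurations can be realized. We call this a \emph{local move}.

Let $\omega$ and $\omega'$ be $\sigma$-spaced. Divide the torus into equal cubes of side $\ell\in[\sigma^{-2},2\sigma^{-2}]$, and note that $\ell^2=o(\sqrt L)$. In one cube after another, contract the centers towards the midpoint of the cube by the factor $1-\sigma/4$. Within the cube we then have
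\[
 \varrho>(1+\sigma)(1-\sigma/4)\ge1+\sigma/2 ,
\]
and the contracted centers are at distance at least $\sigma\ell/8\ge3$ from its boundary. So each contraction is a local move, and we may assume that both $\omega$ and $\omega'$ are contracted in every cube.

The vertices of the grid are now free, and each can hold one \emph{parked} particle. Exchanging the contents of two adjacent vertices is a local move. Parked particles can therefore be redistributed among the vertices at will.

Let $n_i$ and $n_i'$ be the numbers of particles of $\omega$ and $\omega'$ in the $i$-th cube. Both are at most $b:=C\ell^d$, and $\sum_i(n_i-n_i')=0$. We can order the cubes so that all partial sums of $n_i-n_i'$ lie in $[0,2b]$. To do so, pick a nonnegative term if the current sum is less than $b$ and such a term is left, and pick a negative term otherwise.

In this order, replace the contents of each cube by those prescribed by $\omega'$. Any surplus is parked, and any deficit is taken from the parked particles, which are first brought near the cube. For large $L$, more than $2b$ vertices lie within distance $\sqrt L/2$ of the midpoint of each cube. Each replacement is therefore a local move.

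We have now reached $\omega'$ up to a permutation of the labels. To transpose two labels, park one of the two particles and carry it next to the other. Exchange them by a local move, and carry the parked particle back.
\end{proof}

\subsection{Free volume}
Let $V(\omega)$ be the volume of the set of points of the torus at distance more than $1$ from all centers of $\omega$. We write $\mathbb P$ for the uniform probability on $\cX_{N,L}$.

\begin{lemma}\label{lem:free}
Under the assumptions of Theorem~\ref{th:fin}, there is $c>0$ such that $\mathbb P(V\ge cL^d)\to1$.
\end{lemma}

\begin{proof}
Choose $\rho_1$ with $\limsup N/L^d<\rho_1<\rho_*$, and then fix $\ell$ with $n(\ell)\ge\rho_1(\ell+7)^d$. Divide the torus into equal cubes with side in $[\ell+6,\ell+7]$. Call a cube \emph{light} if it contains at most $n(\ell)$ centers. The fraction of light cubes is at least $1-N/(\rho_1L^d)$, which is bounded away from zero for large $L$.

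Condition on the set of labels present in each cube. Call a light cube \emph{good} if all its centers lie in the concentric open cube of side $\ell$. For each $j\le n(\ell)$, the configurations of $j$ particles in that smaller cube form a nonempty open set, and they are compatible with any particles in the other cubes. So, given the particles in all other cubes, a light cube is good with probability at least some $\kappa>0$ that does not depend on $L$.

The number of good cubes thus dominates a binomial variable with mean of order $L^d$. In a good cube, all points at distance between $1$ and $2$ from the boundary contribute to $V$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:fin}}
Put $t:=L^{-a/20}$ and fix an integer $k>20d/a$. Consider a rooted tree $T$ on $k+1$ given labels. Let $A_T$ be the event that $\varrho\le1+t$ along all edges of $T$.

Condition on all particles except the $k$ non-root vertices of $T$, and call the conditioned configuration $\xi$. If $V(\omega)\ge cL^d$, then also $V(\xi)\ge cL^d$. In that case the admissible states of the $k$ remaining particles have measure at least
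\[
 (cL^d-k|B_1|)^k\ge(cL^d/2)^k .
\]
By \eqref{shell}, the states that realize $A_T$ have measure at most $(c_dt)^k$. Summing over trees and labels, we find that the probability that $V\ge cL^d$ and some $t$-cluster has more than $k$ particles is at most
\[
 4^kN^{k+1}\Big(\frac{2c_dt}{cL^d}\Big)^k\le C'L^{d-ka/20}\to0 .
\]

By Lemma~\ref{lem:free}, all $t$-clusters therefore have at most $k$ particles, with probability tending to $1$. Lemma~\ref{lem:loose}, applied to all clusters on the torus, connects such a configuration to one that is $at/(8k)$-spaced. For large $L$ we have $at/(8k)\ge L^{-a/10}$, and Proposition~\ref{prop:torus} concludes the proof. \qed

\section{Appendix}

Some restriction on the shape is needed in Theorem~\ref{th:move}. Let $d=3$ and $G=SO(3)$, and let $K$ be a thin solid ring. Two copies of $K$ can be disjoint and linked, and no motion unlinks them. Theorem~\ref{th:move} also fails for $d=1$, because motions preserve the order of the particles.

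The proofs of Theorems~\ref{th:move} and~\ref{th:erg} use \eqref{gnz} only through upper and lower bounds. Suppose that a bounded pair potential of finite range, of either sign, is added to the hard core. Then $z^n$ in \eqref{gnz} is replaced by a weight between $z_-^n$ and $z_+^n$, for some $0<z_-\le z_+<\infty$, and \eqref{empty} holds with $z_+$. The forms \eqref{form1} and \eqref{form2} acquire weights that are bounded above and below. Both theorems therefore remain valid at every temperature, with $z_+$ in place of $z$ in Theorem~\ref{th:move}.

Theorem~\ref{th:erg} gives no rate of convergence. The motions constructed here may be extremely unlikely for the dynamics, so the theorem is compatible with very slow, glassy relaxation. It also does not classify the reversible measures that are not known to be Gibbsian.

\end{document}
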